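# The Boltzmann equation in a container with large deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct non-negative, exponentially stable, time-periodic solutions of the hard-sphere Boltzmann equation in a moving container with diffusely reflecting walls, with no smallness condition on the amplitude of the motion. There are two regimes. At any Knudsen number, the container may be any Lipschitz domain in dimension one, two or three, provided the wall speed is small. At large Knudsen number and for convex containers, the wall speed and temperature are arbitrary as well, and the solution attracts large initial data. Both results also hold for non-periodic motions.

## 1. Introduction

### 1.1 The problem

Let $d\in\{1,2,3\}$. Positions lie in $\mathbb R^d\subset\mathbb R^3$ and velocities in $\mathbb R^3$, and $\hat v$ is the projection of $v$ onto $\mathbb R^d$. Put $\mathsf T=\partial_t+\hat v\cdot\nabla_x$, $\kappa=1/\mathrm{Kn}$ and $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. The hard-sphere operator is $Q(F,G)=Q_+(F,G)-\nu[F]G$, where
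$$Q_+(F,G)=\iint|(v-v_*)\cdot\omega|F(v_*')G(v')\,d\omega\,dv_*,\qquad \nu[F]=2\pi\int|v-v_*|F(v_*)\,dv_* .$$

A **container** with constants $(R,r_0,\Lambda)$ is an open set $\mathcal D\subset\mathbb R\times B_R\subset\mathbb R^{1+d}$ with two properties.

- Every section $\Omega_t=\{x:(t,x)\in\mathcal D\}$ is non-empty and connected.
- For each $z_0\in\Sigma:=\partial\mathcal D$ there are orthonormal coordinates $(y',y_d)$ on $\mathbb R^d$ and a $\Lambda$-Lipschitz function $\phi$ such that $\mathcal D$ coincides with $\{y_d>\phi(t,y')\}$ in $B_{r_0}(z_0)$.

Let $(N_t,N_x)$ be the outer normal of $\Sigma$, let $n=N_x/|N_x|$, and let $d\Sigma=dS_x\,dt$. The **wall velocity** is a bounded measurable $U:\Sigma\to\mathbb R^3$ with $N_t+U\cdot N_x=0$. The **wall temperature** is a measurable $\theta:\Sigma\to(0,\infty)$. For $z=(t,x)\in\Sigma$ set
$$v_n=(v-U)\cdot n,\qquad M(z,v)=\frac{e^{-|v-U|^2/2\theta}}{2\pi\theta^2},\qquad J[F](z)=\int_{v_n>0}v_nF\,dv .$$
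Then $\int_{\pm v_n>0}|v_n|M\,dv=1$. We study
$$\mathsf TF=\kappa Q(F,F)\ \text{ in }\mathcal D\times\mathbb R^3,\qquad F=MJ[F]\ \text{ on }\{v_n<0\}.\tag{1}$$

For $\beta>3$ and $a>0$ let
$$m(v)=\langle v\rangle^{-\beta}e^{-a|v|^2},\qquad \|F\|=\operatorname{ess\,sup}|F|/m,\qquad \mathfrak m[F](t)=\int_{\Omega_t}\int F\,dv\,dx .$$
The supremum is over all variables of $F$, and a subscript indicates a time interval. A *solution* has finite norm on bounded time intervals, satisfies the equation in distributions, and satisfies the boundary condition in the sense of traces (§2.2). It is *entire* if it is defined for all $t\in\mathbb R$.

### 1.2 Previous results

Duan and Zhang [1] consider $\Omega_t=(0,X(t))$ with $\theta=1$ and $\mathrm{Kn}=1$. Their theorem gives a unique non-negative periodic solution near $\mu$ when $X$ is periodic and $\|X-1\|_{C^2}$ is small. To my knowledge this is the strongest statement available for a prescribed oscillating wall. The closest other results are these.

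- Chang, Duan and Liu [2] treat a one-dimensional piston obeying Newton's law, with small displacement and velocity. Yin and Zhao [3] treat an expanding ball with specular reflection.
- In fixed smooth domains, Guo [4] proved stability of the Maxwellian. Steady states [5] and periodic states [6] exist for small variations of the wall temperature. Fixed cylinders are treated in [7].
- At large Knudsen number, Kuo, Liu and Tsai [8] and Kuo [9] construct stable steady states in fixed, spherically symmetric domains.

There is also a gap in [1]. Its reduction to a fixed interval rescales $v_1$ but not $v_2,v_3$, and the proof of its Lemma 2.3 uses $X^{-2}Q(\bar F,\bar F)=Q(F,F)$. This identity fails for $\bar F=\mu$ when $X\ne1$, since $F$ is then an anisotropic Gaussian. We work in the physical variables and use nothing from [1].

### 1.3 New results

**Theorem A (slow walls, any Knudsen number).** Fix $d,R,r_0,\Lambda$, $\kappa>0$, $\beta>3$ and $0<a<\frac12$. There are $\delta_0,\varepsilon_0,\gamma,C>0$, depending only on these parameters, with the following property. Suppose
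$$\delta:=\big\||U|+|\theta-1|\big\|_{L^\infty(\Sigma)}\le\delta_0,$$
and put $\rho(t)=1/|\Omega_t|$.

1. Problem (1) has an entire solution $F^\star\ge0$ of mass one with $\|F^\star-\rho\mu\|\le C\delta$. It is the only entire solution of mass one with $\|F-\rho\mu\|\le\varepsilon_0$.
2. Every datum $F_s$ of mass one at time $s$ with $\|F_s-\rho(s)\mu\|\le\varepsilon_0$ generates a global solution, and
$$\|F(t)-F^\star(t)\|\le Ce^{-\gamma(t-s)}\|F_s-F^\star(s)\|.$$
3. If $\mathcal D,U,\theta$ are $T$-periodic, so is $F^\star$.

**Theorem B (arbitrary wall speed, large Knudsen number).** Let $\mathcal D$ be a container with convex sections. Let $U,\theta$ be bounded and uniformly continuous, with $\inf\theta>0$. Fix $\beta>3$ and $0<a<1/(2\sup\theta)$. The collisionless problem ($\kappa=0$) has a positive entire solution $F^0$ of mass one with $\|F^0\|<\infty$. There are $\kappa_0,\gamma,C>0$ such that the following holds for $0<\kappa\le\kappa_0$.

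1. Problem (1) has an entire solution $F^\star\ge0$ of mass one with $\|F^\star\|\le C$ and
$$\int\langle v\rangle\operatorname*{ess\,sup}_{t,x}|F^\star-F^0|\,dv\le\begin{cases}C\kappa\log(1/\kappa),&d=1,\\ C\kappa,&d=2,3.\end{cases}$$
2. For every $A>0$ there are $\kappa_A,C_A>0$ such that, if $\kappa\le\kappa_A$, every datum $F_s\ge0$ of mass one with $\|F_s\|\le A$ generates a unique global solution, and
$$\|F(t)-F^\star(t)\|\le C_Ae^{-\gamma\kappa(t-s)}.$$
In particular, every non-negative entire solution of mass one and norm at most $A$ equals $F^\star$.
3. If $\mathcal D,U,\theta$ are $T$-periodic, so is $F^\star$.

For the problem of [1], with $X$ periodic and $0<X_-\le X\le X_+$, we therefore obtain a stable periodic solution in each of two cases.

- Kn is arbitrary, $X$ is merely Lipschitz, and $\|X'\|_\infty\le\delta_0(X_-,X_+,\mathrm{Kn})$. The amplitude need not be small, no acceleration is involved, and the constants do not depend on the period.
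- $X$ is **any** $C^1$ motion, for example $2+\sin(100t)$, and Kn is large enough.

Theorem A also covers non-convex three-dimensional containers with edges and corners. Fast walls at moderate Knudsen number remain open, and we do not treat the coupled piston of [2].

Theorem A contains the statement of [1], understood almost everywhere. Let $\delta'=\|X-1\|_{C^1}$ be small and let $\tilde M=\mu(v_1X-xX',v_2,v_3)$. Given $0\le q<1$, choose $a\in(\frac{1+q}4,\frac12)$. Then $\|\tilde M-\rho\mu\|\le C\delta'$ and $\mu/\tilde M\le e^{C\delta'\langle v\rangle^2}$, so
$$\langle v\rangle^\beta e^{q|v|^2/4}\,|F^\star-\tilde M|/\sqrt{\tilde M}\le C\delta' .$$
This is the bound in [1]. Uniqueness under this bound follows from Theorem A with $a=1/8$.

**Methods.** The proof of Theorem A adapts the compactness and $L^2$–$L^\infty$ strategy of Guo [4] to a sequence of varying Lipschitz domains. It also uses a splitting in the spirit of [10]. Theorem B perturbs the collisionless flow, as in [8, 9]. That flow is controlled by a Doeblin-type lower bound for the wall flux; compare [11] for fixed walls.

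Besides the area formula, we use two classical results.

- **Spectral gap** [12, Ch. 7]. On $L^2(\mu^{-1}dv)$, the operator $G\mapsto-Q(\mu,G)-Q(G,\mu)$ is multiplication by $\nu[\mu]$ plus a bounded operator. It is self-adjoint, with kernel $\operatorname{span}\{\mu,v_i\mu,|v|^2\mu\}$. It is bounded below by $c(I-P)$, where $P$ is the orthogonal projection onto the kernel.
- **Velocity averaging** [13]. If $f_k$ and $\mathsf Tf_k$ are bounded in $L^2_{\rm loc}(\mathcal O\times\mathbb R^3)$, with $\mathcal O$ open, and $\chi\in C_c(\mathbb R^3)$, then $\int f_k\chi\,dv$ is relatively compact in $L^2_{\rm loc}(\mathcal O)$.

## 2. Preliminaries

Write $\|g\|_*=\|g/\langle v\rangle\|$ and $|G|_1=\int\langle v\rangle|G|\,dv$. Let $\Sigma(s,t)$ be the part of $\Sigma$ between times $s$ and $t$. All suprema are essential suprema.

In the setting of Theorem A we always take $\delta$ small, and constants depend only on the parameters listed there. In both settings $M\le C\langle v\rangle^{-1}m$, and $M$ is a Lipschitz function of $(U,\theta)$ in the norm $\|\cdot\|$. The charts show that $|\Omega_t|$ and $|\partial\Omega_t|$ are bounded above and below.

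### 2.1 Collision estimates

**Lemma 1.** $Q_+$ is symmetric, and $|\nu[F]|\le2\pi\langle v\rangle|F|_1$. For every $\eta>0$,
$$\|\langle v\rangle Q_+(F,G)\|\le C\|F\|\|G\|,\qquad \|Q_+(F,G)\|\le(\eta\|F\|+C_\eta|F|_1)\|G\|.$$
The same holds with the weight $\langle v\rangle m$ in place of $m$.

*Proof.* We use only $\beta>2$, which gives the last assertion. The bound on $\nu$ is immediate. We have
$$Q_+(F,G)=\frac12\iint_{\mathbb R^3\times S^2}|v-v_*|F(v'_*)G(v')\,d\xi\,dv_*,\qquad v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\xi,$$
which shows symmetry. Conservation of energy gives
$$m(v')m(v_*')\le Cm(v)e^{-a|v_*|^2}\big(\langle v'\rangle^{-\beta}+\langle v_*'\rangle^{-\beta}\big).$$
Any sphere meets a ball of radius $\varrho$ in area at most $C\varrho^2$. Summing over dyadic $\varrho$, we get $\int_{S^2}\langle v'\rangle^{-\beta}d\xi\le C\langle v-v_*\rangle^{-2}$, and likewise for $v'_*$. Integration in $v_*$ proves the first estimate.

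The first estimate implies the second for $|v|\ge C/\eta$. For the remaining $v$, split $v_*-v$ into its components along and orthogonal to $\omega$. This gives Carleman's formula
$$Q_+(G,F)(v)=2\int\frac{F(v')}{|v-v'|}\int_{v+(v'-v)^\perp}G\,dA\,dv'.$$
Its modulus is at most $C\|G\|(\epsilon^2\|F\|+\epsilon^{-1}|F|_1)$, as one sees by splitting at $|v-v'|=\epsilon$. Take $\epsilon$ small. ∎

We shall linearize around functions $\bar F$ with $0\le\bar F\le C\langle v\rangle^{-1}m$ and $\nu[\bar F]\ge c\langle v\rangle$. Put
$$\mathcal LG=-Q(\bar F,G)-Q(G,\bar F)=\nu[\bar F]G-\mathcal KG .$$
Then $\int\mathcal LG\,dv=0$, and Lemma 1 gives
$$|\mathcal KG|\le(\eta\|G\|+C_\eta|G|_1)\,m.\tag{2}$$

### 2.2 Characteristics

Fix $v$. The map $\Sigma\ni(t,x)\mapsto x-t\hat v$ has Jacobian $|v_n|$ with respect to $d\Sigma$. By the area formula, almost every line with direction $(1,\hat v)$ meets $\Sigma$ in a locally finite set, and only at points where the normal exists and $v_n\ne0$. The line enters $\mathcal D$ where $v_n<0$ and leaves where $v_n>0$. If the resulting chords are labelled by either endpoint, then $dt\,dx=|v_n|\,d\Sigma\,d\tau$, where $\tau$ is time along the chord.

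If $\|G\|$ and $\|\mathsf TG\|_*$ are finite, $G$ is Lipschitz on almost every chord. It therefore has traces on $\Sigma$ and on every time slice, and any bound $|G|\le\varphi(v)$ passes to these traces. Integration along chords gives Green's formula
$$\mathfrak m[G](t)-\mathfrak m[G](s)+\int_{\Sigma(s,t)}\int v_nG\,dv\,d\Sigma=\int_s^t\mathfrak m[\mathsf TG]\,d\tau .\tag{3}$$
The diffuse condition implies $\int v_nG\,dv=0$, so (1) conserves mass. The same formula for $G=\mu$ gives $\frac d{dt}|\Omega_t|=\int_{\partial\Omega_t}U\cdot n\,dS$.

Let $t_b(z,v)$ be the backward exit time, and put $z_b=z-t_b(1,\hat v)$. We always have
$$t_b\le2R/|\hat v|.\tag{4}$$

**Lemma 2.** There are $s_0\in(0,1]$ and $p>0$ with the following property. To each $z_0\in\Sigma$ corresponds a unit ball $W\subset B_C\subset\mathbb R^3$ such that, for a.e. $z\in\Sigma\cap B_{r_0/2}(z_0)$ and all $0<\tau\le s_0$:

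- if $v\in W$, then $v_n\ge1$ and $z-\tau(1,\hat v)\in\mathcal D$;
- if $v\in-W$, then $v_n\le-1$ and $z+\tau(1,\hat v)\in\mathcal D$;
- $\int_{\pm W}|v_n|M(z,v)\,dv\ge p$.

*Proof.* Let $e$ be the direction of the $y_d$-axis in the chart at $z_0$. Set $v_0=(\|U\|_\infty+2)(1+\Lambda)$ and $W=\{|v+v_0e|<1\}$, and take $s_0\le r_0/(2v_0+4)$. Both segments stay in the chart. Along them $y_d$ increases by at least $(2\Lambda+1)\tau$, while $\phi$ changes by at most $2\Lambda\tau$. The bounds on $v_n$ follow from $-e\cdot n\ge1/(1+\Lambda)$. Finally, $M$ is bounded below on $\pm W$. ∎

**Lemma 3.** Consider the property
$$\int_{v_n>0}v_n\,e^{-\lambda t_b}M(z_b,v)\,dv\le\vartheta<1\quad\text{for a.e. }z\in\Sigma .\tag{5}$$
In the setting of Theorem A, (5) holds for any given $\lambda>0$ once $\delta$ is small. In the setting of Theorem B, (5) holds for large $\lambda$, and there is $\tau_0>0$ with
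$$\int_{v_n>0,\ t_b\le\tau_0}v_nM(z_b,v)\,dv\le1-p/2.\tag{6}$$

*Proof.* In setting A, replacing $M(z_b,v)$ by $M(z,v)$ costs at most $C\delta$. By Lemma 2, the integral in (5) is then at most $1-p(1-e^{-\lambda s_0})+C\delta$.

In setting B, take $\tau_0<s_0$. With $M(z,v)$ in place of $M(z_b,v)$, the integral in (6) is at most $1-p$. Since $|z_b-z|\le\tau_0\langle v\rangle$, uniform continuity and dominated convergence show that the error tends to zero with $\tau_0$, uniformly in $z$. This proves (6). The remaining flights contribute at most $Ce^{-\lambda\tau_0}$ to (5). ∎

### 2.3 Solvability on bounded time intervals

Assume (5). On $[s,t_1]$ consider
$$\mathsf TG+\sigma G=g,\qquad G=MJ[G]+r\ \text{ on }\{v_n<0\},\qquad G(s)=G_s,\tag{7}$$
where $0\le\sigma\le C'\langle v\rangle$ and $\|G_s\|,\|r\|,\|g\|_*$ are finite. Along the backward chord from $(t,x,v)$ put
$$t_*=\max(s,t-t_b),\qquad E(\tau)=\exp\Big(-\int_\tau^t\sigma\Big),\qquad I[g]=\int_{t_*}^tE(\tau)g\,d\tau .$$
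Then (7) is equivalent to
$$G=I[g]+E(t_*)\times\begin{cases}G_s(x-(t-s)\hat v,v),&t-t_b<s,\\ (MJ[G]+r)(z_b,v),&t-t_b\ge s.\end{cases}\tag{8}$$

Suppose first that $\sigma\ge\lambda$. Applying $J$ to (8) gives an equation for $J[G]$, which by (5) is a contraction in $L^\infty(\Sigma(s,t_1))$. So (7) has a unique solution, and it is non-negative if the data are. Moreover
$$\|J[G]\|_\infty\le C\Big(\|G_s\|+\|r\|+\sup_\Sigma|I[g]|_1\Big),\qquad \|G\|\le C\big(\|G_s\|+\|r\|+\|I[g]\|\big),\tag{9}$$
with $C$ independent of $t_1-s$ and $\sigma$. For general $\sigma\ge0$, apply this to $e^{-\lambda(t-s)}G$. The same conclusions follow, with $C$ replaced by $Ce^{\lambda(t_1-s)}$. All of this also holds with the weight $\langle v\rangle m$.

We have $\|I[g]\|\le(t_1-s)\|g\|$. If $\sigma\ge c\langle v\rangle$, we also have $\|I[g]\|\le\|g\|_*/c$. Since $\mathcal K$ is bounded, iteration on short time intervals shows that
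$$\mathsf TG+\kappa\mathcal LG=g,\qquad G=MJ[G]+r\ \text{ on }\{v_n<0\},\qquad G(s)=G_s\tag{10}$$
has a unique solution. For fixed $\kappa$ it satisfies
$$\|G\|_{[s,t_1]}\le C_{t_1-s}(\|G_s\|+\|r\|+\|g\|_*).\tag{11}$$

**Lemma 4.** Let $F_s\ge0$ with $\|F_s\|\le A$, and let $C_L=Ce^{\lambda L}$ be the constant in (9) for $\sigma\ge0$ on an interval of length $L$. There is $c>0$ such that, if $\kappa LAC_L^2\le c$, then (1) has a unique solution on $[s,s+L]$, and $0\le F\le2C_LAm$. Consequently, any solution with non-negative initial datum is non-negative and is determined by that datum.

*Proof.* Start from $F_{(0)}=0$ and solve
$$\mathsf TF_{(k+1)}+\kappa\nu[F_{(k)}]F_{(k+1)}=\kappa Q_+(F_{(k)},F_{(k)})$$
with datum $F_s$ and the diffuse condition. By (9), Lemma 1 and induction, $0\le F_{(k)}\le2C_LAm$. The differences $\Delta_k=F_{(k)}-F_{(k-1)}$ satisfy
$$\mathsf T\Delta_{k+1}+\kappa\nu[F_{(k)}]\Delta_{k+1}=\kappa Q_+(F_{(k)}+F_{(k-1)},\Delta_k)-\kappa\nu[\Delta_k]F_{(k)} .$$
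Using the weight $\langle v\rangle m$, we obtain $\|\Delta_{k+1}\|_*\le C\kappa LAC_L^2\|\Delta_k\|_*$. So the iteration converges to a solution $F\ge0$.

If $F'$ is another solution, of any sign, then $\Delta=F'-F$ satisfies
$$\mathsf T\Delta+\kappa\nu[F]\Delta=\kappa Q_+(F+F',\Delta)-\kappa\nu[\Delta]F'.$$
The same estimate on successive short intervals gives $\Delta=0$. The last assertion follows by applying the lemma on successive short intervals. ∎

## 3. Proof of Theorem A

Take $\bar F=\rho\mu$. By §2.2, $c\le\rho\le C$ and $|\rho'|\le C\delta$. Fix $\lambda>0$ with $\kappa\nu[\bar F]\ge2\lambda\langle v\rangle$, and take $\delta$ so small that (5) holds. A solution of (10) with $g=r=0$ is called *homogeneous*. Its mass is constant.

### 3.1 Two estimates for homogeneous solutions

**Lemma 5.** Homogeneous solutions satisfy
$$\|G(t_1)\|\le Ce^{-\lambda(t_1-s)}\|G(s)\|+C\sup_{s\le t\le t_1}\int_{\Omega_t}|G|_1\,dx .$$

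*Proof.* The function $\tilde G=e^{\lambda(t-s)}G$ solves (7) with $\sigma\ge\lambda\langle v\rangle$ and $g=\kappa\mathcal K\tilde G$. On $[s,t_1]$ put
$$Z=\|\tilde G\|,\qquad Z_1=\sup_{t,x}|\tilde G|_1,\qquad Z_2=\sup_t\int_{\Omega_t}|\tilde G|_1dx,$$
and extend $\tilde G$ by zero.

In $I[g]$, estimate the last $\epsilon$ units of time by the boundedness of $\mathcal K$, and the rest by (2) with $\eta=\epsilon$. Both in $\mathcal D$ and on $\Sigma$,
$$|I[g]|_1\le C\epsilon Z+C_\epsilon\int_\epsilon^\infty e^{-\lambda\tau}\int\langle v\rangle m(v)\,|\tilde G|_1(t-\tau,x-\tau\hat v)\,dv\,d\tau\le C\epsilon Z+C_\epsilon Z_2 .$$
The last step uses the substitution $\hat v\mapsto x-\tau\hat v$, whose Jacobian is at least $\epsilon^d$.

The first estimate in (9), together with (8), now gives
$$Z_1\le C\|G(s)\|+C\epsilon Z+C_\epsilon Z_2.$$
The second estimate in (9), together with (2), gives $Z\le C(\|G(s)\|+\eta Z+C_\eta Z_1)$. Choosing $\eta$ and then $\epsilon$ small yields $Z\le C(\|G(s)\|+Z_2)$, which implies the lemma. ∎

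Until the end of §3.2 assume $a>1/4$. Set $Y(t)=\mathfrak m[G^2/\mu](t)$, and on $\Sigma$ set $G^\partial=G-\sqrt{2\pi}J[G]\mu$. Define the dissipation
$$D(s,t)=\int_s^t\mathfrak m\big[|(I-P)G|^2/\mu\big]\,d\tau+\int_{\Sigma(s,t)}\int_{v_n>0}v_n\frac{|G^\partial|^2}\mu\,dv\,d\Sigma .$$
For a homogeneous solution, $\int v_nG\,dv=0$. Since $\int v_n\mu\,dv=-U\cdot n$, it follows that
$$\int v_n\frac{G^2}\mu\,dv=\int v_n\frac{|G^\partial|^2}\mu\,dv+2\pi J[G]^2\,U\cdot n .$$
On $\{v_n<0\}$ we have $|G^\partial|=|J[G]|\,|M-\sqrt{2\pi}\mu|\le C\delta\|G\|m$. Green's formula for $G^2/\mu$ and the spectral gap therefore give
$$Y(t)+cD(s,t)\le Y(s)+C\delta(t-s)\|G\|_{[s,t]}^2.\tag{12}$$

### 3.2 Compactness and decay

**Lemma 6.** Let $\mathcal D_k$ be containers with constants $(R,r_0,\Lambda)$ and wall data satisfying $\delta_k\to0$. Let $G_k$ be homogeneous solutions of mass zero on $[-k/2,k/2]$, with $\|G_k\|\le1$ and $D_k(-k/2,k/2)\to0$. Then $\int_{-1}^0Y_k\,dt\to0$ along a subsequence.

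*Proof. Step 1: the limit domain.* Let $f_k$ be the signed distance to $\Sigma_k$, positive in $\mathcal D_k$. Along a subsequence, $f_k\to f$ locally uniformly.

If $f(z_0)=0$, choose $z_k\in\Sigma_k$ with $z_k\to z_0$. By Arzelà–Ascoli, the charts at $z_k$ converge along a further subsequence. Near $z_0$, the function $f$ then has the sign of $y_d-\phi$, where $\phi=\lim\phi_k$. The condition $N_t+U\cdot N_x=0$ gives $|\partial_t\phi_k|\le(1+\Lambda)\delta_k$, so $\phi$ is independent of $t$ there.

Thus $\{f=0\}$ meets each line $\mathbb R\times\{x\}$ in an open and closed set. Hence $\{f>0\}=\mathbb R\times\Omega$ and $\{f=0\}=\mathbb R\times\partial\Omega$, for a non-empty bounded Lipschitz open set $\Omega$. In particular $1_{\mathcal D_k}\to1_{\mathbb R\times\Omega}$ a.e.

The set $\Omega$ is connected. Otherwise, being Lipschitz, it would split into two non-empty open sets at positive distance. For large $k$, the section of $\mathcal D_k$ at time $0$ meets both and lies in a small neighbourhood of their union. This contradicts its connectedness.

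*Step 2: the limit function.* Extend $G_k$ by zero and extract a weak-* limit $G$, so that $|G|\le m$. We have $(I-P)G_k\to0$ in $L^2(\mu^{-1})$. Hence $\mathsf TG_k=-\kappa\mathcal L(I-P)G_k$ tends to zero in $L^2$ over $\mathcal D_k$ and bounded sets of velocities.

By velocity averaging and the bound $|G_k|\le m$, the moments of $G_k$ converge strongly on compact subsets of $\mathbb R\times\Omega$. The same bound controls the region near $\partial\Omega$. So $G_k\to G$ in $L^2(\mu^{-1}\,dv\,dx\,dt)$ on bounded time intervals. On $\mathbb R\times\Omega$ the limit has the form
$$G=\mathfrak p\,\mu,\qquad \mathfrak p=\alpha_0+\alpha\cdot v+\alpha_4|v|^2,\qquad \mathsf T\mathfrak p=0,$$
with bounded coefficients. With the convention $\partial_i=0$ for $i>d$, comparing powers of $v$ gives
$$\partial_t\alpha_0=0,\quad \partial_t\alpha+\nabla\alpha_0=0,\quad \partial_i\alpha_l+\partial_l\alpha_i+2\delta_{il}\partial_t\alpha_4=0,\quad \nabla\alpha_4=0 .$$
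Thus $\partial_t^2\alpha=0$, and boundedness on $\mathbb R$ forces $\partial_t\alpha=0$. Then $\partial_t^2\alpha_4=0$, and likewise $\partial_t\alpha_4=0$. So $\alpha_0$ and $\alpha_4$ are constant, and $\alpha(x)$ has zero symmetric gradient and is therefore affine. We extend $\mathfrak p(x,v)$ as a polynomial; it still satisfies $\mathsf T\mathfrak p=0$.

*Step 3: the boundary.* Let $x_0\in\partial\Omega$ and choose $z_k\in\Sigma_k$ with $z_k\to(0,x_0)$. Along a subsequence, the balls given by Lemma 2 at $z_k$ contain a fixed ball $W'$. Put $H_k=G_k-\mathfrak p\mu$ on $\mathcal D_k$, and $\Gamma_k=\Sigma_k\cap B_{r_0/2}(z_k)$. For $(z,v)\in\Gamma_k\times W'$,
$$|H_k(z,v)|\le\int_0^{s_0}\big(s_0^{-1}|H_k|+|\mathsf TH_k|\big)(z-\tau(1,\hat v),v)\,d\tau .$$
Integrate against $v_n\,d\Sigma\,dv$ and use $v_n\ge1$. The right side is bounded by a volume integral that tends to zero by Step 2. So $H_k\to0$ in $L^1(\Gamma_k\times W')$.

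Also $G_k^\partial\to0$ in this space, because $D_k\to0$. Therefore
$$\int_{\Gamma_k}\int_{W'}\big|\mathfrak p(x,v)-\sqrt{2\pi}J[G_k](z)\big|\,dv\,d\Sigma\to0 .$$
Since $J[G_k]$ does not depend on $v$, the continuous function
$$x\mapsto\iint_{W'\times W'}|\mathfrak p(x,v)-\mathfrak p(x,v_*)|\,dv\,dv_*$$
has integral over $\Gamma_k$ tending to zero. For small $\epsilon$, the set $\Gamma_k\cap B_\epsilon(z_k)$ has measure at least $c\epsilon^d$. So this function vanishes at $x_0$.

Thus $\mathfrak p(x_0,\cdot)$ is constant on $W'$, which means $\alpha_4=0$ and $\alpha(x_0)=0$. An affine map vanishing on $\partial\Omega$ is zero, so $\alpha=0$. Zero mass gives $\alpha_0=0$. Hence $G=0$, and strong convergence proves the lemma. ∎

**Lemma 7.** There is $T_1$ such that, for small $\delta$, homogeneous solutions of mass zero satisfy $\|G(s+T_1)\|\le\frac14\|G(s)\|$.

*Proof.* We claim that for some $T_0$ and all small $\delta$,
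$$\|G\|_{[s+T_0,s+2T_0]}\le\tfrac12\|G\|_{[s,s+2T_0]}.\tag{13}$$
Otherwise, after translating time, there are containers with $\delta_k\le k^{-3}$ and homogeneous solutions of mass zero with
$$\|G_k\|_{[0,4k^2]}=1,\qquad \|G_k\|_{[2k^2,4k^2]}>\tfrac12.$$
By (12), $D_k(0,k^2)\le C$. So some subinterval of $[0,k^2]$ of length $k$ carries dissipation at most $C/k$. Lemma 6 gives, along a subsequence, times $t_k\le k^2$ with $Y_k(t_k)\to0$. By (12) again,
$$\sup_{[k^2,4k^2]}Y_k\le Y_k(t_k)+C/k\to0.$$
Since $\int|G|_1dx\le CY^{1/2}$, Lemma 5 with $s=k^2$ gives $\|G_k\|_{[2k^2,4k^2]}\to0$. This contradiction proves (13).

By (13), the norms of $G$ on consecutive intervals of length $T_0$ decrease by a factor of at least two. The first of them is at most $C\|G(s)\|$ by (11). ∎

### 3.3 The inhomogeneous estimate

**Proposition 8.** Let $0<a<1/2$ and let $\delta$ be small. There is $\gamma\in(0,\lambda]$ such that, for $\mathsf e=1$ and for $\mathsf e=e^{\gamma(t-s)}$, solutions of (10) satisfy
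$$\|\mathsf eG\|\le C\big(\|G_s\|+\|\mathsf eg\|_*+\|\mathsf er\|+\sup_t|\mathsf e\,\mathfrak m[G]|\big)$$
on $[s,t_1]$, with $C$ independent of $s$ and $t_1$.

*Proof.* Let $a>1/4$. On $[t,t+T_1]$, subtract from $G$ the homogeneous solution with the zero-mass datum $G(t)-\mathfrak m[G](t)\rho(t)\mu$. Lemma 7 and (11) give
$$\|G(t+T_1)\|\le\tfrac14\|G(t)\|+C\big(|\mathfrak m[G](t)|+\|g\|_{*,[t,t+T_1]}+\|r\|_{[t,t+T_1]}\big).$$
Choose $\gamma$ with $e^{\gamma T_1}\le2$. Iterate this inequality, and use (11) at intermediate times.

Now let $a\le1/4$. Let $G_1$ solve (10) with $\mathcal K$ replaced by $1_{|v|>N}\mathcal K$. Since $\|1_{|v|>N}\mathcal KG_1\|_*\le C\|G_1\|/N$, for a large fixed $N$ estimate (9) gives
$$\|\mathsf eG_1\|\le C(\|G_s\|+\|\mathsf eg\|_*+\|\mathsf er\|).$$
The difference $G-G_1$ solves (10) with zero initial datum, $r=0$, and source $\kappa1_{|v|\le N}\mathcal KG_1$. This source has compact support in $v$. By uniqueness, $G-G_1$ is therefore the solution in the space with $a=1/3$. Its mass is at most $|\mathfrak m[G]|+C\|G_1\|$ in modulus. Apply the case already proved. ∎

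### 3.4 The nonlinear problem

The function $F=\rho\mu+G$ solves (1) exactly when $G$ solves (10) with
$$g=\kappa Q(G,G)-\rho'\mu,\qquad r=\rho\,(MJ[\mu]-\mu).$$
Here $\|r\|+\|\rho'\mu\|_*\le C\delta$.

Fix $G_s$ of mass zero with $\|G_s\|\le\varepsilon_0$. For $\|G\|_{[s,\infty)}\le\varepsilon_1$, let $\Phi G$ be the solution of (10) with these data. The function $\rho\mu+\Phi G$ satisfies the diffuse condition, and $\int\mathsf T(\rho\mu+\Phi G)\,dv=0$. So $\Phi G$ has mass zero by (3). Proposition 8 and Lemma 1 give
$$\|\Phi G\|\le C(\|G_s\|+\delta+\|G\|^2),\qquad \|\Phi G-\Phi G'\|\le C\varepsilon_1\|G-G'\|.$$
Choose $\varepsilon_1$ small, then $\varepsilon_0\ll\varepsilon_1$, then $\delta_0\ll\varepsilon_0$. The contraction principle gives a global solution with $\|G\|\le C(\|G_s\|+\delta)$.

Let $G,G'$ be any two solutions of mass zero and norm at most $\varepsilon_1$. Apply Proposition 8 to their difference on finite intervals, with $\mathsf e=e^{\gamma(t-s)}$, and absorb the quadratic terms. This gives
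$$\|(G-G')(t)\|\le Ce^{-\gamma(t-s)}\|(G-G')(s)\|.\tag{14}$$

Let $G^k$ be the solution with zero datum at time $-k$. Then $\|G^k\|\le C\delta$, and $\rho\mu+G^k\ge0$ by Lemma 4. By (14), $\rho\mu+G^k$ converges in norm on bounded time intervals. Its limit $F^\star$ is an entire solution with the stated properties.

Estimate (14) gives assertion 2. Letting $s\to-\infty$ in it gives uniqueness. For periodic data, uniqueness applied to $F^\star(\cdot+T)$ gives assertion 3. ∎

## 4. Proof of Theorem B

Constants may now depend on $\mathcal D,U,\theta,a,\beta$, but not on $\kappa$ or on the initial time. Set
$$[H]=\int\langle v\rangle\sup_{t,x}|H|\,dv,\qquad \psi_\kappa(v)=\min\{1,\kappa\langle v\rangle/|\hat v|\},\qquad \ell(\kappa)=|\psi_\kappa m|_1 .$$
For $\kappa\le\frac12$, direct integration gives $\ell(\kappa)\le C\kappa\log(1/\kappa)$ if $d=1$, and $\ell(\kappa)\le C\kappa$ if $d\ge2$.

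### 4.1 The wall-to-wall operator

For a bounded function $j$ on $\Sigma$ define
$$Sj(z,v)=M(z_b,v)\,j(z_b),\qquad \mathcal Bj=J[Sj].$$
Both depend only on earlier values of $j$.

For $z=(t,x)$ and $z'=(t',x')$ in $\Sigma$ with $t'<t$, put $\hat v=(x-x')/(t-t')$. Since $d\hat v=-(dx'-\hat v\,dt')/(t-t')$, the area formula gives $\mathcal Bj(z)=\int b(z,z')j(z')\,d\Sigma(z')$, where
$$b(z,z')=\frac{|v_n(z)|\,|v_n(z')|}{(t-t')^d}\int_{\mathbb R^{3-d}}M(z',v)\,dv^\perp\tag{15}$$
if the open segment from $z'$ to $z$ lies in $\mathcal D$, and $b=0$ otherwise. In particular, $b\le C$ when $t-t'\ge\tau_0$.

For $j\ge0$ and $L\ge1$ we also have
$$\mathfrak m[Sj](t)\le\int_{\Sigma(t-L,t)}j\,d\Sigma+CL^{-1}\|j\|_\infty .\tag{16}$$
Indeed, the part with $t_b\le L$ is at most the mass emitted during $(t-L,t)$. On the remaining part, $|\hat v|\le2R/L$ by (4).

The next lemma is the only place where convexity is used.

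**Lemma 9.** For each $L\ge1$ there are $k_L$ and $C_L$ such that, for $j\ge0$ and a.e. $z=(t,x)\in\Sigma$,
$$\int_{\Sigma(t-1-L,\,t-1)}j\,d\Sigma\le C_L\sum_{i=1}^{k_L}\mathcal B^ij(z).$$

*Proof.* By the charts, there are $r_1,\tau_1>0$ such that on each time interval of length $\tau_1$ all sections contain a common ball of radius $2r_1$. Work on such an interval, and put the origin at the centre of this ball. By convexity, $x\mapsto\omega=x/|x|$ maps $\partial\Omega_t$ bijectively onto $S^{d-1}$, and $x\cdot n\ge2r_1$. Hence $d\Sigma$ is comparable to $d\omega\,dt$. For $d=1$, $d\omega$ is counting measure.

*One flight.* Let $z,z'\in\Sigma$ satisfy $|\omega+\omega'|\le r_1/R$ and $0<t-t'\le h$. The point
$$y=\frac{|x||x'|}{|x|+|x'|}(\omega+\omega')$$
lies on $[x',x]$ and satisfies $|y|\le r_1$. So all the sections contain $B_{r_1}(y)$. For nearby times $\tau,\tau'$, the charts and convexity give
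$$\overline{\Omega}_{\tau'}\subset\overline\Omega_\tau+\overline B_{\Lambda|\tau-\tau'|}\subset y+\big(1+\Lambda|\tau-\tau'|/r_1\big)(\overline\Omega_\tau-y).$$
Thus the line through $x'$ and $x$ meets $\Omega_\tau$ in an interval whose endpoints move with speed at most $2R\Lambda/r_1$.

The particle going from $z'$ to $z$ has speed $|\hat v|\ge2r_1/h$. For small $h$ it is faster than both endpoints, so it stays strictly between them. By convexity, both $\hat v\cdot n(z)$ and $-\hat v\cdot n(z')$ are at least $|\hat v|r_1/(2R)$. This exceeds $\|U\|_\infty+1$ for small $h$. Fix such an $h\le\min(\tau_1,\frac12)$. By (15), for each $h'\in(0,h)$,
$$b(z,z')\ge c(h')\,1_{\{|\omega+\omega'|\le r_1/R\}}\,1_{[h',h]}(t-t').$$

*Several flights.* Let $\mathcal A$ be the operator on $S^{d-1}$ with kernel $1_{\{|\omega+\omega'|\le r_1/R\}}$. For some $k$, the kernel of $\sum_{i=1}^k\mathcal A^i$ has a positive lower bound. For $d=1$ take $k=2$. For $d\ge2$, a high even power of $\mathcal A$ is an iterated convolution of spherical caps, which has a continuous positive kernel.

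Take $h'=h/(4k)$. For $i\le k$, the $i$-fold convolution of $1_{[h',h]}$ has a positive lower bound on $[h/2,h]$. Hence the kernel of $\mathcal P=\sum_{i=1}^k\mathcal B^i$ is at least $c\,1_{[h/2,h]}(t-t')$. This bound does not involve the chosen origin, so it holds at all times.

The kernel of $\mathcal P^i$ therefore dominates a positive multiple of the $i$-fold convolution of $1_{[h/2,h]}$. For $i\ge2$ this convolution is continuous, and positive on $(ih/2,ih)$. Finitely many of these intervals cover $[1,L+1]$, which proves the lemma. ∎

### 4.2 The collisionless flow

**Lemma 10.** Solutions with $\kappa=0$ satisfy $\|F\|_{[s,\infty)}\le C\|F_s\|$. There is an entire solution $F^0=Sj^0$ of mass one with $j^0=\mathcal Bj^0$ and $c\le j^0\le C$.

*Proof.* By linearity we may assume $0\le F_s\le m$. Let $j=J[F]$, extended by zero before time $s$. By Lemma 2, at least a fraction $p$ of the mass emitted during $(t-s_0,t)$ is still in flight at time $t$. Hence
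$$p\int_{\Sigma(t-s_0,t)}j\,d\Sigma\le\mathfrak m[F](t)\le C .$$
By (8), $j\le C+\mathcal Bj$. Split $\mathcal Bj$ according to whether $t_b\le\tau_0$, $\tau_0<t_b\le L$, or $t_b>L$. Use (6), (15) and (4) respectively. On any bounded interval $[s,t_1]$ this gives
$$\|j\|_\infty\le C_L+(1-p/2+C/L)\|j\|_\infty .$$
For large $L$ we conclude that $j\le C$. Then (8) gives the first assertion.

Now start at time $-k$ from a multiple of $m$ with mass one. The fluxes $j_k$ are uniformly bounded. By (4), particles that have not met the wall by time $t$ have $|\hat v|\le2R/(t+k)$. So
$$|j_k-\mathcal Bj_k|+|1-\mathfrak m[Sj_k](t)|\le C/(t+k).$$
Extract a weak-* limit $j^0\ge0$. Since $b(z,\cdot)$ is integrable, $\mathcal Bj_k\to\mathcal Bj^0$ a.e. Hence $j_k\to j^0=\mathcal Bj^0$ a.e., and $F^0=Sj^0$ is an entire solution of mass one.

Finally, (16) and Lemma 9 give $1\le C_Lk_L\,j^0(z)+C/L$. Taking $L$ large gives the lower bound. ∎

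The following estimate replaces a spectral gap for the collisionless flow.

**Lemma 11.** Let $H$ be defined on $[s,t_1]$, with $\|H\|$ and $\|\mathsf TH\|_*$ finite and $\mathfrak m[H]\equiv0$. Let $j=J[H]$, extended by zero before time $s$. If $|H-Sj|\le\varphi(v)$, then
$$\|j\|_\infty+[H]\le C|\varphi|_1,$$
with $C$ independent of $s$ and $t_1$.

*Proof.* At all times before $t_1$,
$$|j-\mathcal Bj|+|\mathfrak m[Sj]|\le C|\varphi|_1.$$
Let $\Theta=\|j/j^0\|_\infty$. After changing the sign of $H$ if necessary, $w=\Theta j^0-j$ has essential infimum zero on $\Sigma(-\infty,t_1)$. It satisfies $0\le w\le C\Theta$ and, by induction, $\mathcal B^iw\le w+C_i|\varphi|_1$. By (16) and Lemma 9, for a.e. $z=(t,x)$ with $t<t_1$,
$$\Theta-C|\varphi|_1\le\mathfrak m[Sw](t-1)\le C_L\big(w(z)+|\varphi|_1\big)+C\Theta/L .$$
Fix $L$ with $C/L\le\frac12$, and take the essential infimum over $z$. This gives $\Theta\le C|\varphi|_1$. The bound on $[H]$ follows from $|H|\le\varphi+Cm\|j\|_\infty$. ∎

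As a first application, let $H^f$ be a collisionless solution of mass zero. On $[s,s+L]$ put $H=\frac{t-s}LH^f$. Since $H^f$ is constant on chords,
$$|H-SJ[H]|\le\min(1,t_b/L)\,|H^f|\le C\psi_{1/L}\,m\,\|H^f\|.$$
Lemmas 10 and 11 give
$$[H^f(s+L)]\le C\,\ell(1/L)\,\|H^f(s)\|.\tag{17}$$

### 4.3 Linearization around $F^0$

Take $\bar F=F^0$. By Lemma 10, $ce^{-C|v|^2}\le F^0\le C\langle v\rangle^{-1}m$. Hence $\nu[F^0]\ge2\gamma\langle v\rangle$ for some $\gamma>0$.

**Proposition 12.** Let $H$ solve $\mathsf TH+\kappa\mathcal LH=\kappa g$ on $[s,t_1]$ with the diffuse condition. Assume $\int g\,dv=0$ and that $H_s$ has mass zero. Let $\mathsf e=1$ or $\mathsf e=e^{\gamma\kappa(t-s)}$. For small $\kappa$,
$$\|\mathsf eH\|\le C_1\big(\|H_s\|+\|\mathsf eg\|_*\big),\qquad [\mathsf eH]\le C_1[H_s]+C_1\ell(\kappa)\big(\|H_s\|+\|\mathsf eg\|_*\big),$$
with $C_1$ independent of $\kappa,s,t_1$.

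*Proof.* The function $\tilde H=\mathsf eH$ has mass zero. It solves (7) with $r=0$, source $\kappa(\mathcal K\tilde H+\mathsf eg)$, and $\gamma\kappa\langle v\rangle\le\sigma\le C\kappa\langle v\rangle$. By (4),
$$1-E(t_*)\le C\psi_\kappa,\qquad |I[\kappa f]|\le C\psi_\kappa m\|f\|_*\quad\text{for any }f.$$
With $j=J[\tilde H]$, formula (8) therefore yields
$$|\tilde H-Sj|\le\sup_x|H_s|+C\psi_\kappa m\big(\|\tilde H\|+\|\mathsf eg\|_*\big).$$
By Lemma 11,
$$\|j\|_\infty+[\tilde H]\le C[H_s]+C\ell(\kappa)\big(\|\tilde H\|+\|\mathsf eg\|_*\big).\tag{18}$$
On the other hand, (8) and (2) give
$$\|\tilde H\|\le\|H_s\|+C\|j\|_\infty+C\big(\eta\|\tilde H\|+C_\eta[\tilde H]+\|\mathsf eg\|_*\big).$$
Insert (18) and use $[H_s]\le C\|H_s\|$. Choosing $\eta$ and then $\kappa$ small proves the first estimate. The second then follows from (18). ∎

### 4.4 The nonlinear problem

The function $F=F^0+H$ solves (1) exactly when $H$ satisfies the diffuse condition and
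$$\mathsf TH+\kappa\mathcal LH=\kappa\big(Q(F^0,F^0)+Q(H,H)\big).\tag{19}$$
Slow particles are strongly affected by collisions, so we cannot expect $\|H\|$ to be small. We use smallness of $[H]$ instead.

*Step 1: a contraction.* Let $A_0=\|Q(F^0,F^0)\|_*$. Given $A_1\ge0$, put $A_2=C_1(A_0+A_1+1)$ and
$$|||H|||=\max\{\|H\|/A_2,\ [H]/\epsilon\}.$$
By Lemma 1, $\|Q(H,H')\|_*\le(\eta\|H\|+C_\eta[H])\|H'\|$. Choose $\eta$, and then $\epsilon=\epsilon(A_1)$, so that
$$\|Q(H,H')\|_*\le\tfrac14|||H|||\;|||H'|||.\tag{20}$$
Take $\kappa$ so small that $\ell(\kappa)\le\epsilon/(2A_2)$. Suppose $H_s$ has mass zero and
$$\|H_s\|\le A_1,\qquad [H_s]\le\epsilon/(2C_1).\tag{21}$$

For $|||H|||\le1$ on $[s,\infty)$, solve (19) with $H$ frozen on the right side. The source then satisfies $\|g\|_*\le A_0+1$. By Proposition 12, the solution again lies in the unit ball of $|||\cdot|||$.

For zero initial datum, Proposition 12 bounds $|||\cdot|||$ of the solution by $(C_1/A_2)\|g\|_*\le\|g\|_*$. By (20), the map therefore has Lipschitz constant at most $\frac12$. So (19) has a global solution with $|||H|||\le1$.

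Let $H,H'$ be any two solutions of mass zero in this ball. The weighted form of Proposition 12 and (20) give, on finite intervals,
$$|||\mathsf e(H-H')|||\le C_{A_1}\|(H-H')(s)\|+\tfrac12|||\mathsf e(H-H')|||.$$
Hence
$$\|(H-H')(t)\|\le C_{A_1}e^{-\gamma\kappa(t-s)}\|(H-H')(s)\|.\tag{22}$$

*Step 2: the entire solution.* Take $A_1=0$, and let $H^k$ be the solution with zero datum at time $-k$. By Lemma 4, $F^0+H^k\ge0$. By (22), $H^k$ converges in norm on bounded time intervals to an entire solution $H^\star$. Proposition 12 gives
$$\|H^\star\|\le C_1(A_0+1),\qquad [H^\star]\le C_1(A_0+1)\,\ell(\kappa).$$
This proves assertion 1, with $F^\star=F^0+H^\star$. These bounds also show that, for any $A_1$, $H^\star$ lies in the unit ball of Step 1 whenever $\kappa$ satisfies the condition there.

*Step 3: large data.* Let $F_s\ge0$ have mass one and $\|F_s\|\le A$. Let $F^f$ be the collisionless solution with this datum.

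Fix $L\ge2$. For $\kappa$ small in terms of $L$ and $A$, Lemma 4 gives a solution $F\ge0$ on $[s,s+L]$ with $\|F\|\le C_{L,A}$. The difference $F-F^f$ solves (7) with $\sigma=0$ and source $\kappa Q(F,F)$. Estimate (9) with the weight $\langle v\rangle m$ gives
$$|F-F^f|\le C_{L,A}\,\kappa\,\langle v\rangle m .\tag{23}$$
By Lemma 10, it follows that $\|J[F]\|_\infty\le CA+C_{L,A}\kappa$. Now use (8) with $\sigma=\kappa\nu[F]\ge0$ and $g=\kappa Q_+(F,F)$. This gives $\|F\|\le CA+C_{L,A}\kappa$. So, for $\kappa$ small in terms of $L$ and $A$,
$$\|F-F^0\|_{[s,s+L]}\le C_2(A+1),$$
where $C_2$ is *independent of $L$*. Moreover, (17) and (23) give
$$[(F-F^0)(s+L)]\le C(A+1)\,\ell(1/L)+C_{L,A}\,\kappa .$$

Choose the parameters in the following order: $A_1=C_2(A+1)$, then $\epsilon=\epsilon(A_1)$, then $L$ large, and finally $\kappa_A\le1/L$ small. Then $(F-F^0)(s+L)$ satisfies (21). Step 1 continues $F$ globally, and (22) with $H'=H^\star$ gives the stated decay. Lemma 4 gives uniqueness for the initial value problem. Letting $s\to-\infty$ gives uniqueness of entire solutions. This proves assertion 2.

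Finally, let $A$ be the bound on $\|F^\star\|$ from Step 2, which does not depend on $\kappa$, and decrease $\kappa_0$ so that $\kappa_0\le\kappa_A$. For $T$-periodic data, $F^\star(\cdot+T)$ is a non-negative entire solution of mass one and norm at most $A$. It therefore equals $F^\star$. ∎
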